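\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=3cm]{geometry}
\usepackage[all]{xy}

\newcommand{\C}{{\cal C}}
\newcommand{\vf}{\varphi}
\newcommand{\mem}{\mathrel{\epsilon}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\id}{{\sf id}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\one}{{\bf 1}}
\newcommand{\zero}{{\bf 0}}
\newcommand{\pf}{\par\noindent{\bf Proof.} }
\newcommand{\eop}{$\Box$\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Constructive Sets and Pretoposes:\\
A Short Proof of Palmgren's Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Palmgren characterized the models of his constructive theory of sets,
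CETCS, as the well-pointed locally cartesian closed pretoposes with a
natural numbers object and enough projectives. We give a short,
self-contained proof in intuitionistic logic. It needs neither an
interpretation of the logical connectives nor an analysis of
epimorphisms, and it constructs coequalizers without lists or arithmetic.
\end{abstract}

\section{Introduction}

In Bishop's constructive analysis (Bishop 1967) a set is known through
its elements and their equality, and a subset is an injective function.
Lawvere (1964) had treated classical sets in much the same spirit, by
writing down axioms for the category they form. Palmgren (2012) brought
the two together in the {\em Constructive Elementary Theory of the
Category of Sets} (CETCS). Its characteristic axioms speak of elements,
that is, of mappings out of the terminal object $\one$. His main result,
Theorem 6.10, translates them into the usual language of category theory.
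The models of CETCS are the locally cartesian closed pretoposes that have
a natural numbers object and enough projectives and are well-pointed in
the constructive sense: $\one$ is a projective generator, it is not
initial, and each element of a sum comes from a summand.

Emmenegger and Palmgren (2020) use this theorem in their study of exact
completions, referring to the original paper for it and for the part
about dependent products. Shulman (2019) develops constructive
well-pointedness, and the reasoning with elements that it permits, for
Heyting categories in general.

Here we prove the same theorem from the definitions. The original
argument has three substantial parts, and each is replaced by something
smaller.

First, to obtain a pretopos Palmgren shows by a quotient construction
that every epi is onto (his Lemma 6.9), and then applies results from
Johnstone (2002). We omit both steps. The injections of a sum are mono
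because an inhabited summand is a retract, and disjointness and stability
can then be read off from elements.

Second, his proof of local cartesian closure calls on an elementwise
interpretation of the connectives and quantifiers (his Theorem 5.6). We
keep his plan of defining the universal mapping by its graph. That graph,
however, is obtained by a single application of the dependent product
axiom.

Third, for the existence of coequalizers he cites Moerdijk and Palmgren
(2000, Remark 2.8). The customary construction generates an equivalence
relation by finite paths; see Maietti (2010) for pretoposes with lists.
To prove symmetry and transitivity one has to reverse and concatenate
paths inside the category. We instead call two elements equivalent when
the same elements can be reached from them. This is an equivalence
relation by its form, and the only operation on paths that remains is to
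put one edge in front. The device is the symmetric division of the
calculus of relations (Freyd and Scedrov 1990).

The remaining ingredients are known, and are proved again for
completeness. In particular Proposition \ref{elements}(a)--(c) and Lemma
\ref{regular}(a) are essentially Propositions 4.2--4.3 and Theorem 6.7 of
(Palmgren 2012), and Lemma \ref{forall} merges the clauses for
$\Rightarrow$ and $\forall$ of his Theorem 5.6.

The paper is arranged as follows. Sections 2 and 3 fix the notation and
the axioms. Section 4 derives three tools for working with elements.
Section 5 proves the characterization, Theorem \ref{main}, except for the
step on dependent products, which occupies Section 6.

\section{Elements and Relations}

We reason about a category $\C$ in intuitionistic first-order logic. It
is {\em cartesian} if it has a terminal object $\one$, binary products
and equalizers. Limits and colimits are only assumed to exist. A symbol
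such as $A\times B$ refers to a diagram fixed for the argument at hand,
so no choice principle is involved.

An {\em element} $x\in X$ is a mapping $x:\one\to X$. It is a
{\em member} of $m:M\to X$, written $x\mem m$, if $x=mt$ for some
$t\in M$. A mapping $f:X\to I$ is {\em onto} if every $i\in I$ is a member
of it, {\em injective} if $fx=fx'$ implies $x=x'$ for $x,x'\in X$, and
{\em bijective} if it is both. When $fx=i$ we say that $x$ lies
{\em over} $i$. The {\em fibre} of $f$ over $i$ is the pullback of $i$
along $f$. It is a mono whose members are the elements over $i$. Elements
of products and pullbacks are written as tuples.

A {\em relation} on $X$ is a mono
$r=\langle r_1,r_2\rangle:R\mono X\times X$. It is an {\em equivalence
relation} if, for each object $Z$, the condition
``$\langle a,b\rangle$ factors through $r$'' is reflexive, symmetric and
transitive in $a,b:Z\to X$.

\section{Axioms of CETCS}

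A {\em $\Pi$-diagram} for $Y\xrightarrow{g}X\xrightarrow{f}I$ is a
commutative diagram
\begin{equation}\label{pidiag}
\vcenter{\xymatrix{
Y\ar[dr]_g & P\ar[l]_{\ev}\ar[r]^{\pi_1}\ar[d]^{\pi_2} & F\ar[d]^{\vf}\\
 & X\ar[r]_f & I}}
\end{equation}
whose square is a pullback. The elements of $P$ are thus the pairs
$(s,x)$ with $\vf s=fx$. We write $s\cdot x$ for $\ev(s,x)$, so that
$g(s\cdot x)=x$.

A {\em section over} $i\in I$ is a pair
$\psi=(\xi:R\to X,\ \upsilon:R\to Y)$ such that $\xi$ is a mono whose
members are exactly the elements over $i$, and $g\upsilon t=\xi t$ for all
$t\in R$. Its value at $x=\xi t$ is $\psi(x)=\upsilon t$. A {\em code} for
$\psi$ in (\ref{pidiag}) is an $s\in F$ such that $\vf s=i$ and
$s\cdot x=\psi(x)$ for all $x$ over $i$.

The category $\C$ {\em satisfies CETCS} if it is cartesian and the
following hold.
\begin{itemize}
\item[(D1)] There is an initial object $\zero$.
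\item[(D2)] Any two objects have a sum.
\item[(D3)] Any parallel pair has a coequalizer.
\item[($\Pi$)] Any composable pair has a $\Pi$-diagram in which each
section has exactly one code.
\item[(NNO)] There are $0\in N$ and $S:N\to N$ such that, for all
$b\in A$ and $h:A\to A$, exactly one $k:N\to A$ satisfies $k0=b$ and
$kS=hk$.
\item[(G)] Onto monos are invertible.
\item[(PA)] Every object receives an onto mapping from a {\em choice
object}, that is, an object $P$ such that every onto mapping to $P$ has a
right inverse.
\item[(I)] There is no element of $\zero$.
\item[(DP)] Every element of $A+B$ is a member of the first injection or
of the second.
\item[(NT)] The two injections $\one\to\one+\one$ are not equal.
\item[(Fct)] Every mapping is an onto mapping followed by a mono.
\item[(Eff)] For every equivalence relation $r$ on $X$ there is
$q:X\to Q$ such that $(x,y)\mem r\Leftrightarrow qx=qy$ for all
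$x,y\in X$.
\end{itemize}

These are the axioms of (Palmgren 2012, Section 4). Our sections are his
partial functions subject to conditions (a) and (b) of ($\Pi$), and being
a code is the conclusion of that axiom. His summary list leaves out
(NNO), but the axiom is introduced with the others and is counted among
them in the proof of his Theorem 6.10.

\section{Basic Consequences}

{\em In this section $\C$ is cartesian and satisfies {\rm (G)}.}

\begin{prop}\label{elements}\mbox{}
\begin{itemize}
\item[(a)] A mapping $h:Z\to X$ factors through a mono $m:M\mono X$ if
and only if $hz\mem m$ for all $z\in Z$.
\item[(b)] Parallel mappings that agree on elements are equal.
\item[(c)] Injective mappings are mono, and bijective mappings are
invertible.
\item[(d)] A relation that is reflexive, symmetric and transitive on
elements is an equivalence relation.
\end{itemize}
\end{prop}
\pf (a): The condition is clearly necessary. If it holds, the pullback of
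$m$ along $h$ is an onto mono, hence invertible. (b): By (a) the identity
factors through their equalizer. (c) follows from (b) and (G), and (d)
from (a). \eop

\begin{prop}\label{descent}
Assume {\rm (Fct)}. Let $q:X\to Q$ be onto, and let $h:X\to Y$ be such
that $qx=qx'$ implies $hx=hx'$ for $x,x'\in X$. Then $h=kq$ for a unique
$k:Q\to Y$.
\end{prop}
\pf Factor $\langle q,h\rangle$ as an onto $e$ followed by a mono
$\langle m_1,m_2\rangle$. Since $m_1e=q$, the mapping $m_1$ is onto. If
$m_1ex=m_1ex'$, then $m_2ex=m_2ex'$ by hypothesis, and so $ex=ex'$. Thus
$m_1$ is bijective, and we take $k=m_2m_1^{-1}$. Uniqueness follows from
Proposition \ref{elements}(b). \eop

The next lemma supplies both of the universally quantified relations that
we shall need.

\begin{lemma}\label{forall}
Assume {\rm ($\Pi$)}. Given $p:Z\to V$, $h:Z\to U$ and a mono
$m:M\mono U$, there is a mono into $V$ whose members are the $v\in V$
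such that
\begin{equation}\label{all}
(\forall z\in Z)\,(pz=v\Longrightarrow hz\mem m).
\end{equation}
\end{lemma}
\pf Let $g:Y\mono Z$ be the pullback of $m$ along $h$. Then (\ref{all})
says that every $z$ over $v$ is a member of $g$. Apply ($\Pi$) to
$Y\xrightarrow{g}Z\xrightarrow{p}V$ to obtain $\vf:F\to V$. If $v=\vf s$,
then (\ref{all}) holds, because $z=g(s\cdot z)$ for $z$ over $v$.

Conversely, assume (\ref{all}), and let $\upsilon$ be the fibre of $pg$
over $v$. Then $\psi=(g\upsilon,\upsilon)$ is a section over $v$. Every
$s$ over $v$ is a code for it, since $g(s\cdot z)=z=g\psi(z)$ and $g$ is
mono. Hence there is exactly one $s$ over $v$. So $\vf$ has the stated
members and is injective. \eop

\section{Comparison with the Standard Notions}

A {\em cover} is a mapping $f$ such that, whenever $f=me$ with $m$ mono,
$m$ is invertible. A cartesian category is {\em regular} if every mapping
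is a cover followed by a mono, and pullbacks of covers are covers. An
object $P$ is {\em projective} if every $P\to B$ lifts through every cover
$A\to B$. There are {\em enough projectives} if every object is covered by
a projective one.

Finite sums are {\em disjoint} if the two injections of any binary sum are
mono and their pullback is initial. They are {\em stable} if every mapping
to $\zero$ has initial domain, and pulling back the injections along any
$Z\to A+B$ gives a sum diagram. A {\em pretopos} is a regular category
with disjoint and stable finite sums in which every equivalence relation
is a kernel pair. As in (Palmgren 2012), ``$\one$ {\em generates} $\C$''
means (G), and the {\em disjunction property} is (DP).

\begin{lemma}\label{regular}
Let $\C$ be cartesian and satisfy {\rm (G)}.
\begin{itemize}
\item[(a)] {\rm (Fct)} holds if and only if $\C$ is regular and $\one$ is
projective.
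\item[(b)] Given {\rm (Fct)}, {\rm (PA)} holds if and only if there are
enough projectives.
\item[(c)] {\rm (Eff)} holds if and only if every equivalence relation is
a kernel pair.
\end{itemize}
\end{lemma}
\pf (a): Onto mappings are stable under pullback, and by (G) they are
covers. Projectivity of $\one$ says precisely that covers are onto, which
gives the implication from right to left. If (Fct) holds, every cover is
onto, since its mono factor is invertible. So the covers are the onto
mappings, $\C$ is regular, and $\one$ is projective.

(b): As covers and onto mappings coincide, a projective object is a choice
object: lift its identity. Conversely, let $P$ be a choice object. To lift
$h:P\to B$ through a cover, take a right inverse of the pullback of that
cover along $h$.

(c): If $r$ is the kernel pair of $q$, then $q$ is as required in (Eff).
If $q$ is as in (Eff), then $r$ and the kernel pair of $q$ have the same
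members. By Proposition \ref{elements}(a) each factors through the other.
\eop

\begin{lemma}\label{sums}
Let $\C$ be cartesian, have finite sums, and satisfy {\rm (G)} and
{\rm (DP)}. Then {\rm (I)} and {\rm (NT)} hold if and only if finite sums
are disjoint and stable and $\zero\not\cong\one$.
\end{lemma}
\pf ($\Rightarrow$) By (I), $\zero\not\cong\one$. An object $Z$ without
elements is initial, because $\zero\to Z$ is vacuously bijective. This
applies to the domain of any mapping to $\zero$.

Let $i,j$ be the injections of $A+B$. Suppose $ia=ia'$ with $a,a'\in A$.
The mapping $A+B\to A$ which is the identity on $A$ and has constant value
$a$ on $B$ is a left inverse of $i$, so $a=a'$. Thus $i$ is mono, and
likewise $j$. An equation $ia=jb$ would contradict (NT) after composition
with $A+B\to\one+\one$. So the pullback of $i$ and $j$ has no elements and
is initial.

Let $u:U\mono Z$ and $v:V\mono Z$ be the pullbacks of $i$ and $j$ along a
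mapping $Z\to A+B$. They have no common member, so $[u,v]:U+V\to Z$ is
injective by (DP) for $U+V$. It is onto by (DP) for $A+B$. Hence it is
invertible.

($\Leftarrow$) An element of $\zero$ would be inverse to $\zero\to\one$,
so (I) holds. If the injections of $\one+\one$ were equal, their pullback
$\zero$ would have an element. \eop

Since pullbacks are not chosen, local cartesian closure is expressed by
the universal property of each value of the right adjoint to pullback
(Palmgren 2012, Definition 7.1).

\begin{defin}\label{lccdef}{\em
Let $D$ be the $\Pi$-diagram (\ref{pidiag}), and let $D'$ be another for
the same $g$ and $f$, written with primes. A {\em morphism} $D'\to D$ is a
mapping $n:F'\to F$ such that $\vf n=\vf'$ and
$\ev\circ(n\times_I\id_X)=\ev'$. A cartesian category is {\em locally
cartesian closed} if every composable pair has a terminal $\Pi$-diagram.}
\end{defin}

Such a category has exponentials: a terminal $\Pi$-diagram for
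$X\times Y\to X\to\one$ is exactly an exponential $Y^X$ with its
evaluation.

\begin{thm}\label{lcc}
A cartesian category with {\rm (G)} is locally cartesian closed if and
only if it satisfies {\rm ($\Pi$)}.
\end{thm}
\pf This is shown in Section 6, using only the results of Section 4. \eop

\begin{lemma}\label{coeq}
A cartesian category with {\rm (G)}, {\rm (D2)}, {\rm ($\Pi$)},
{\rm (NNO)}, {\rm (Fct)} and {\rm (Eff)} has coequalizers.
\end{lemma}
\pf We first recall Lambek's (1968) argument that
\begin{equation}\label{nsum}
\one\xrightarrow{\ 0\ }N\xleftarrow{\ S\ }N
\quad\mbox{is a sum diagram.}
\end{equation}
Let $i,j$ be the injections of $\one+N$, put $c=[0,S]$, and define
$k:N\to\one+N$ by $k0=i$ and $kS=jck$. Then $ck0=0$ and $ckS=Sck$, so
$ck=\id$. Hence $kS=j$, and $kc=\id$ as well.

Now let $f,g:A\to B$. Put $E=B+A+A$, and define $d_0,d_1:E\to B$ by
$$d_0=[\id,f,g],\qquad d_1=[\id,g,f].$$
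We regard $e\in E$ as an edge from $d_0e$ to $d_1e$. There is a loop at
each $x\in B$, and for each $a\in A$ there are edges in both directions
between $fa$ and $ga$. A {\em walk} is a mapping $w:N\to E$ with
$d_1w=d_0wS$. The walks correspond to the elements of the equalizer $W$ of
the two mappings $E^N\to B^N$ given by the two sides of this equation. Let
$t=\langle t_1,t_2\rangle:T\mono B\times B$ be the mono obtained by
applying (Fct) to
$$W\times N\to B\times B,\qquad (w,n)\mapsto(d_0w0,\ d_0wn).$$
Write $x\reach y$ for $(x,y)\mem t$. It means that some walk starting at
$x$ visits $y$. This relation has three properties.
\begin{itemize}
\item[(R1)] {\em $x\reach x$.} Take the constant walk on the loop at $x$.

\item[(R2)] {\em If $e\in E$ and $d_1e\reach z$, then $d_0e\reach z$.} Let
$w$ be a walk with $d_0w0=d_1e$ and $d_0wn=z$. By (\ref{nsum}) there is
$w':N\to E$ with $w'0=e$ and $w'S=w$. The mappings $d_1w'$ and
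$d_0w'S=d_0w$ agree after composition with $0$ and with $S$, so $w'$ is a
walk by (\ref{nsum}). It starts at $d_0e$, and $d_0w'Sn=z$.

\item[(R3)] {\em If $h:B\to Y$ satisfies $hf=hg$, and $x\reach y$, then
$hx=hy$.} We have $hd_0=hd_1$, so $(hd_0w)S=hd_0w$ for any walk $w$. By
the uniqueness in (NNO), $hd_0w$ is the constant mapping with value
$hd_0w0$.
\end{itemize}
Lemma \ref{forall}, applied to the mappings
$\id\times t_1,\ \id\times t_2:B\times T\to B\times B$ and the mono $t$,
gives a relation whose members are the $(x,y)$ with
$(\forall z\in B)(y\reach z\Rightarrow x\reach z)$. Intersecting it with
its converse, by a pullback, we obtain the relation
$$x\sim y\quad\Longleftrightarrow\quad
(\forall z\in B)\,(x\reach z\Leftrightarrow y\reach z).$$
This is an equivalence relation by Proposition \ref{elements}(d). By (Eff)
there is $q:B\to Q$ with $x\sim y\Leftrightarrow qx=qy$. Replacing $q$ by
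its onto factor, we may assume that it is onto.

By (R2), $fa\sim ga$ for all $a\in A$, so $qf=qg$. Suppose $hf=hg$. If
$qx=qy$, then $x\sim y$, so $x\reach y$ by (R1), and $hx=hy$ by (R3). By
Proposition \ref{descent}, $h$ factors uniquely through $q$. \eop

\begin{thm}[Palmgren]\label{main}
A category $\C$ is a model of CETCS if and only if
\begin{itemize}
\item[(i)] $\C$ is locally cartesian closed,
\item[(ii)] $\C$ is a pretopos,
\item[(iii)] $\C$ has a natural numbers object,
\item[(iv)] $\one$ is projective and generates $\C$,
\item[(v)] $\zero\not\cong\one$,
\item[(vi)] $\C$ has the disjunction property, and
\item[(vii)] $\C$ has enough projectives.
\end{itemize}
\end{thm}
\pf On either side $\C$ is cartesian, has finite sums, and satisfies (G),
(NNO) and (DP). Assume this much. By Theorem \ref{lcc}, ($\Pi$) is
equivalent to (i). By Lemmas \ref{regular} and \ref{sums}, the conjunction
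of (Fct), (PA), (Eff), (I) and (NT) is equivalent to that of (ii), (iv),
(v) and (vii). The one remaining axiom, (D3), follows from the others by
Lemma \ref{coeq}. \eop

\begin{remark}{\em
Palmgren leaves open whether his axioms are optimal. Besides (D3), both
(D1) and (I) may be dropped. By (NT) the equalizer $Z$ of the injections
of $\one+\one$ has no elements. For any $A$ the projection
$Z\times A\to Z$ is therefore bijective, and its inverse yields a mapping
$Z\to A$, which is unique by Proposition \ref{elements}(b).}
\end{remark}

\section{Elementwise Formulation of LCCCs}

It remains to prove Theorem \ref{lcc}, the description of locally
cartesian closed categories (LCCCs) by elements. Let $\C$ be cartesian
with (G), and let $D'$ and $D$ be as in Definition \ref{lccdef}. Say that
$s'\in F'$ {\em matches} $s\in F$ if $\vf's'=\vf s$ and
$s'\cdot x=s\cdot x$ for all $x$ over $\vf s$. By Proposition
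\ref{elements}(b),
\begin{equation}\label{match}
n:F'\to F\mbox{ is a morphism}\quad\Longleftrightarrow\quad
\mbox{every }s'\in F'\mbox{ matches }ns'.
\end{equation}

\noindent{\bf Proof of Theorem \ref{lcc}.}
($\Rightarrow$) Let $D$ be terminal, and let $\psi=(\xi,\upsilon)$ be a
section over $i$. By Proposition \ref{elements}(a) and (b), $\xi$ is a
fibre of $f$ over $i$, and $g\upsilon=\xi$. So there is a $\Pi$-diagram
$D'$ with $F'=\one$, $\vf'=i$, $\pi_2'=\xi$ and $\ev'=\upsilon$. By
(\ref{match}) the morphisms $D'\to D$ are the codes for $\psi$. Hence
there is exactly one code.

($\Leftarrow$) Let $D$ be given by ($\Pi$), and let $D'$ be arbitrary. For
$s'\in F'$ let $k$ be the fibre of $\pi_1'$ over $s'$. Its members are the
pairs $(s',x)$ with $x$ over $\vf's'$. Thus $\pi_2'k$ is injective, and
$(\pi_2'k,\ev'k)$ is a section over $\vf's'$ with values $s'\cdot x$. Its
codes are the elements that $s'$ matches. So each $s'$ matches exactly one
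$s\in F$.

Form the pullbacks $V=F'\times_I F$ and $Z=V\times_I X$, with projection
$p:Z\to V$. The projections of $Z$ to $P'$ and $P$, followed by $\ev'$ and
$\ev$, give
$$h:Z\to Y\times Y,\qquad h(s',s,x)=(s'\cdot x,\ s\cdot x).$$
Apply Lemma \ref{forall} to $p$, $h$ and the diagonal $Y\mono Y\times Y$.
The result is a mono $K\mono V$ whose members are the matching pairs. By
the previous paragraph its first component $k_1:K\to F'$ is bijective,
hence invertible. Let $k_2:K\to F$ be its second component. Then
$n=k_2k_1^{-1}$ sends each $s'$ to the unique element that it matches. By
(\ref{match}) and Proposition \ref{elements}(b), $n$ is the unique
morphism $D'\to D$. \eop

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item E.\ Bishop (1967). {\em Foundations of Constructive Analysis.}
McGraw-Hill.
\item J.\ Emmenegger and E.\ Palmgren (2020). Exact completion and
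constructive theories of sets. {\em Journal of Symbolic Logic} 85.
arXiv:1710.10685.
\item P.J.\ Freyd and A.\ Scedrov (1990). {\em Categories, Allegories.}
North-Holland.
\item P.T.\ Johnstone (2002). {\em Sketches of an Elephant: A Topos Theory
Compendium,} Vol.\ 1. Oxford University Press.
\item J.\ Lambek (1968). A fixpoint theorem for complete categories.
{\em Mathematische Zeitschrift} 103, 151--161.
\item F.W.\ Lawvere (1964). An elementary theory of the category of sets.
{\em Proceedings of the National Academy of Sciences USA} 52, 1506--1511.
\item M.E.\ Maietti (2010). Joyal's arithmetic universe as list-arithmetic
pretopos. {\em Theory and Applications of Categories} 24, 39--83.
\item I.\ Moerdijk and E.\ Palmgren (2000). Wellfounded trees in
categories. {\em Annals of Pure and Applied Logic} 104, 189--218.
\item E.\ Palmgren (2012). Constructivist and structuralist foundations:
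Bishop's and Lawvere's theories of sets. {\em Annals of Pure and Applied
Logic} 163, 1384--1399. arXiv:1201.6272.
\item M.\ Shulman (2019). Comparing material and structural set theories.
{\em Annals of Pure and Applied Logic} 170. arXiv:1808.05204.
\end{list}

\end{document}
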